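\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Gm}{\Gamma}
\newcommand{\Lm}{\Lambda}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\e}{\epsilon}
\newcommand{\sm}{\setminus}
\newcommand{\xs}{x^{\ast}}
\newcommand{\rh}{\hat\rho}
\newcommand{\cC}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}[1]{\par\smallskip\noindent\textbf{Proof#1:} }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\newtheorem{ass}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}

\title{Sharp thresholds for overlap gaps and local search\\ in sparse linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

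\begin{document}
\maketitle

\begin{abstract}
\noindent Gamarnik and Zadik showed that $k$-sparse least squares in $N$ variables loses its overlap gap property, and becomes solvable by local search, when the number $n$ of Gaussian measurements is of order $k\ln N$. Their constants are unspecified. This leaves open whether these changes occur at $n=2k\ln(N/k)$, the threshold of the best known efficient methods. We settle the question at high signal-to-noise ratio, for all $k\to\infty$ with $k=o(N)$, by developing the stable point analysis of Cartis and Thompson into a method that gives matching upper and lower bounds. In units of $k\ln(N/k)$, the overlap gap vanishes at exactly $2$ for real coefficients, but only at $2.242\ldots$ for binary coefficients. Spurious local minima persist until $2/(\ln2-1/4)=4.513\ldots$. At a suitable temperature, the Metropolis process recovers the support in polynomial time from a random start at any value above $2$. Its sharp threshold for recovery from an arbitrary start is $2.422\ldots$.
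\end{abstract}

\section{Introduction}\label{intro}

Sparse linear regression asks for a $k$-sparse vector $\xs\in\RR^N$ given $n$ measurements $b=A\xs+e$. Suppose that $A$ is Gaussian, $k=o(N)$, and the signal-to-noise ratio is large. Then $l_1$ minimization succeeds with about $2k\ln(N/k)$ measurements~\cite{DT,CRPW}, whereas exhaustive search needs far fewer~\cite{GZ1,RXZ}. No efficient, noise-tolerant method is known to improve the constant $2$. There is evidence from low-degree polynomials that none exists when $k=N^{o(1)}$~\cite{FP}.

Gamarnik and Zadik~\cite{GZ1,GZ2,GZ3} proposed a geometric explanation, the \emph{overlap gap property} (OGP). The property says that every support which fits the data well is either close to the true support or far from it, so that a local method must cross a barrier. Under some restrictions on $k$ and the noise, they proved that the OGP holds for $n<ck\ln N$. For $n>Ck\ln N$ they proved that it fails, and that local search then recovers the signal. Chen, Sheehan and Zadik~\cite{CSZ} later found the order of the threshold for the low-temperature Metropolis process. These results do not identify the constants. To our knowledge it has therefore remained open whether the OGP holds throughout the conjectured hard regime, whether it ends where that regime ends, and whether local methods succeed as soon as it does.

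Our answers build on an idea which Cartis and Thompson introduced for iterative hard thresholding~\cite{CT1} and applied to tree-based compressed sensing~\cite{CT2}. A point at which their algorithms stall, a \emph{stable point}, is the least squares solution on some support. When the signal is independent of the matrix, the quantities deciding stability on a fixed support have explicit distributions. A union bound over supports can then replace the restricted isometry property.

The paper makes three contributions.

\textbf{1) We make the stable point analysis sharp.} The conditions in~\cite{CT1,CT2} are sufficient only, and each term in them is given its own union bound. We attach to each support one joint large deviations cost, count the supports of each cost, and prove a converse that produces supports attaining the union bound. As in~\cite{CT2}, the results depend on a single parameter.

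\begin{defn}[\textbf{Logarithmic-growth asymptotic}]\label{asymp}
Write $L:=\ln(N/k)$. Problem sizes $(k,n,N)$ follow the logarithmic-growth asymptotic with parameter $\rho\in(0,\infty)$ if
$$k\to\infty,\qquad N/k\to\infty,\qquad 2kL/n\to\rho .$$
\end{defn}

Smaller $\rho$ means more measurements, and the $l_1$ threshold is $\rho=1$.

\textbf{2) We locate the overlap gap transition.} We compute the best fit at every overlap. For real coefficients the OGP threshold is $\rho=1$, so the proposed explanation is correct even in its constant. For binary coefficients, the original setting of~\cite{GZ1}, the OGP holds throughout the conjectured hard regime and also on an interval where $l_1$ minimization succeeds.

\textbf{3) We find the thresholds of local algorithms.} Local search succeeds from every start for $\rho<\ln2-1/4$, and can be trapped for every larger $\rho$. We also extend stable points to positive temperature. This gives the sharp threshold for the Metropolis process from an arbitrary start, and shows that from a random start it succeeds for every $\rho<1$.

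\textbf{Outline of the paper.} Section~\ref{problems} defines the problem and the algorithms. Sections~\ref{ogp} and~\ref{stable} state the results on overlap gaps and on algorithms, and Section~\ref{discussion} discusses them. Their proofs are in Appendices~\ref{appA} and~\ref{appB}. Appendix~\ref{appC} proves the large deviations results used in both.

\section{Problems and algorithms}\label{problems}

\subsection{Problem statement}

We observe $b=A\xs+e\in\RR^n$, where $\xs$ is supported on a set $\Lm$ of cardinality $k$.

\begin{ass}\label{gauss}
The entries of $A$ are i.i.d.\ $\mathcal N(0,1/n)$, and $\Lm$ does not depend on $A$.
\end{ass}

\begin{ass}\label{indep}
The pair $(\xs,e)$ does not depend on $A$. Moreover $\|\xs\|=1$ and $\|e\|\to0$.
\end{ass}

\begin{ass}\label{flat}
The signal is flat: $|\xs_i|=k^{-1/2}$ for all $i\in\Lm$.
\end{ass}

Random signals and noise that are independent of $A$ are covered by conditioning. After rescaling, the assumptions include the binary model of~\cite{GZ1} with noise variance $o(k)$.

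A \emph{support} is a set $\Gm\subseteq\{1,\dots,N\}$ of cardinality $k$. The objectives for real and for binary coefficients are
$$R(\Gm):=\min_y\|b-A_\Gm y\|^2,\qquad B(\Gm):=\|b-k^{-1/2}A\mathbf 1_\Gm\|^2 .$$
We use the same definition of $R$ for smaller index sets. The next definition follows~\cite{GZ1,GZ2}.

\begin{defn}[\textbf{Overlap gap property}]
Let $0<\zeta_1<\zeta_2<1$. An objective has a $(\zeta_1,\zeta_2)$-gap if one of its sublevel sets contains $\Lm$, contains a support disjoint from $\Lm$, and contains no $\Gm$ with $\zeta_1k\le|\Gm\sm\Lm|\le\zeta_2k$. The OGP \emph{holds} if some fixed gap occurs with probability tending to $1$. It \emph{fails} if each fixed gap occurs with probability tending to $0$.
\end{defn}

\textbf{Notation.} All limits are taken in the asymptotic of Definition~\ref{asymp}, and \emph{w.h.p.} means with probability tending to $1$. We will often use
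\begin{equation}\label{sizes}
k=o(n),\qquad \ln N=o(n),\qquad \binom Ns\le e^{sL+k},\qquad \binom Nk\ge e^{kL}.
\end{equation}
The columns of $A$ are $A_i$, and $x^\Gm\in\RR^N$ is the least squares solution on $\Gm$. We put $V:=\operatorname{range}(A_\Lm)$ and write $P$ for the orthogonal projection onto $V$. A vector is $o(1)$ if its Euclidean norm is. Finally,
$$g(\om):=\om-1-\ln\om\ \ge0\qquad(\om>0).$$

\subsection{Local search and the Metropolis process}

Two supports are \emph{neighbours} if they differ by exchanging one index. A \emph{local minimum} is a support none of whose neighbours has a smaller value of $R$.

\begin{alg}[\textbf{Local search}]\label{LS}
Start from any support $\Gm^0$. Let $\Gm^{m+1}$ minimize $R$ over $\Gm^m$ and its neighbours.
\end{alg}

\begin{alg}[\textbf{Metropolis process at temperature $\lm>0$}]\label{MP}
Put $\pi(\Gm)\propto\exp\{-kL\,R(\Gm)/\lm\}$. Given $\Gm^m$, draw a uniformly random neighbour $\Gm'$. Move to it with probability $\min\{1,\pi(\Gm')/\pi(\Gm^m)\}$, and otherwise stay at $\Gm^m$.
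\end{alg}

\section{Results for the overlap gap property}\label{ogp}

\subsection{Bounds over all supports}

\begin{defn}[\textbf{Cost}]
For a vector $v$ and a subspace $W$ with orthogonal projection $P_W$, let
$$\cC(v|W):=\|v\|^2-1-\ln\dist(v,W)^2=\|P_Wv\|^2+g\big(\dist(v,W)^2\big).$$
For $F\subseteq\Lm^C$, let $\cC(F)$ be the maximum of
\begin{equation}\label{paircost}
\cC(Az|V)+\cC(Az'|V+\RR Az)
\end{equation}
over orthonormal pairs $z,z'$ supported on $F$. If $|F|=1$ the second term is omitted, and $\cC(\emptyset):=0$.
\end{defn}

In particular $\cC(F)\ge\cC(Az|V)$ for every unit vector $z$ supported on $F$.

\begin{lem}[\textbf{Counting supports by cost}]\label{count}
Suppose Assumption~\ref{gauss} holds. There are $K=K(\rho)$ and $\e_n\to0$ such that the following hold w.h.p.
\begin{itemize}
\item[(a)] $\|A_\Lm^TA_\Lm-I\|\le\e_n$, and every entry of $A^TA-I$ has modulus at most $\e_n$.
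\item[(b)] $K^{-1}\|y\|\le\|Ay\|\le K\|y\|$ whenever $y$ has at most $2k$ nonzero entries outside $\Lm$.
\item[(c)] For all $s\le2k$ and $c\ge0$, at most $\exp\{kL(s/k-c/\rho+\e_n)\}$ sets $F\subseteq\Lm^C$ have $|F|=s$ and $\cC(F)\ge c$. Consequently
\begin{equation}\label{budget}
\cC(F)\le\rho|F|/k+o(1)\qquad\mbox{uniformly over }|F|\le2k .
\end{equation}
\end{itemize}
\end{lem}

The converse shows that the bound (\ref{budget}) is attained.

\begin{lem}[\textbf{Existence of supports}]\label{exist}
Suppose Assumption~\ref{gauss} holds. For each $\e>0$ there is $c>0$ with the following property for large $n$. Let $1\le s\le k$, $a\ge0$ and $\om\in(0,1]$ satisfy $a^2+g(\om)\le\rho s/k$, and let $u$ be a unit vector independent of $A_{\Lm^C}$. Then, with probability at least $1-e^{-cn}$, there is $F\subseteq\Lm^C$ with $|F|=s$ such that $v:=s^{-1/2}A\mathbf 1_F$ satisfies
$$|v^Tu-a|\le\e,\qquad \big|\,\|v\|-\sqrt{a^2+\om}\,\big|\le\e .$$
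\end{lem}

\pf{s} See Appendix~\ref{appC}.\eop

\subsection{Results for real coefficients}

Let $R_s$ and $B_s$ be the minima of $R$ and $B$ over supports with $|\Gm\sm\Lm|=s$. Let $E_s$ be the sum of the $s$ smallest values of $(\xs_i)^2$, $i\in\Lm$.

\begin{thm}[\textbf{Overlap gap threshold: real coefficients}]\label{real}
Suppose Assumptions~\ref{gauss} and~\ref{indep} hold. Then
$$\max_{0\le s\le k}\big|R_s-E_se^{-\rho s/k}\big|\to0\qquad\mbox{in probability.}$$
If $\rho\le1$, the OGP fails for $R$. If $\rho>1$ and Assumption~\ref{flat} holds, the OGP holds for $R$.
\end{thm}

\pf{} See Appendix~\ref{appA}.\eop

\subsection{Results for binary coefficients}

\begin{defn}[\textbf{Binary profile and threshold}]
Let $D(c):=\min\{(1-a)^2+\om:\ a^2+g(\om)\le c\}$ for $c\ge0$. Let $\om_0$ be the root in $(0,1)$ of $2\om^2-\om-1-\ln\om$, and put
$$\rh_{BIN}:=1-\om_0^2\approx0.892 .$$
\end{defn}

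The root exists and is unique, because the function is strictly convex, tends to $+\infty$ at $0$, and vanishes with positive slope at $1$.

\begin{thm}[\textbf{Overlap gap threshold: binary coefficients}]\label{binary}
Suppose Assumptions~\ref{gauss} and~\ref{indep} hold with $\xs=k^{-1/2}\mathbf 1_\Lm$. Then
$$\max_{0\le s\le k}\big|B_s-(s/k)D(\rho s/k)\big|\to0\qquad\mbox{in probability.}$$
The OGP holds for $B$ if $\rho>\rh_{BIN}$, and fails otherwise.
\end{thm}

\pf{} See Appendix~\ref{appA}.\eop

\section{Recovery results from a stable point analysis}\label{stable}

\subsection{Results for local search}

\begin{defn}[\textbf{Local search threshold}]
Define
$$\rh_{LS}:=\min_{\om>0}\{\om^2+g(\om)\}=\ln2-\tfrac14\approx0.443 ,$$
where the minimum is attained at $\om=1/2$.
\end{defn}

\begin{thm}[\textbf{Recovery by local search}]\label{LSpos}
Suppose Assumption~\ref{gauss} holds and $\rho<\rh_{LS}$. There are $c,C>0$, depending only on $\rho$, such that w.h.p.\ the following holds for all $\xs$ supported on $\Lm$ and all $e\in\RR^n$. Every local minimum satisfies $\|x^\Gm-\xs\|\le C\|e\|$, and from every start Algorithm~\ref{LS} satisfies
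$$\|x^{\Gm^m}-\xs\|\le C(1-c/k)^{m/2}\|b\|+C\|e\| .$$
\end{thm}

\begin{thm}[\textbf{Spurious local minima}]\label{LSneg}
Suppose Assumptions~\ref{gauss}--\ref{flat} hold and $\rho>\rh_{LS}$. There is $\delta>0$ such that w.h.p.\ some support $\Gm$ has $|\Gm\cap\Lm|=o(k)$ and
$$R(\Gm)\le R(\Gm')\qquad\mbox{for all supports $\Gm'$ with }|\Gm'\sm\Gm|\le\delta k .$$
\end{thm}

\pf{s} See Appendices~\ref{descent} and~\ref{traps}.\eop

Exchanging any $o(k)$ indices at a time therefore gives the same threshold as exchanging one.

\subsection{Results for the Metropolis process}

\begin{defn}[\textbf{Metropolis threshold}]
For $T\ge0$ let $J(T):=\min\{g(\nu)-\ln(1-T\nu):\ \nu>0,\ T\nu<1\}$. With $\varphi:=(1+\sqrt5)/2$, put
$$\rh_{MP}:=J(1)=3\ln\varphi-1/\varphi\approx0.826 .$$
\end{defn}

The minimizer is the smaller root of $T\nu^2-(1+2T)\nu+1$, which is $\varphi^{-2}$ when $T=1$. Differentiating at the minimizer gives
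\begin{equation}\label{Jprime}
J(0)=0,\qquad J'(T)=\frac{2}{1+\sqrt{1+4T^2}} .
\end{equation}
Thus $J$ is strictly increasing and concave, with $J'(0)=1$ and $J(T)\le T$.

We say that the process \emph{recovers the support} if $|\Gm^m\sm\Lm|/k\to0$ in probability, where $m$ is drawn uniformly from $\{0,\dots,N^3-1\}$.

\begin{thm}[\textbf{Recovery by the Metropolis process}]\label{MPpos}
Suppose Assumptions~\ref{gauss}--\ref{flat} hold.
\begin{itemize}
\item[(i)] Let $\rho<\rh_{MP}$, and fix $\lm<1$ with $\rho<J(\lm)$. Then the process recovers the support from every start, even one that depends on $A$ and $b$.
\item[(ii)] Let $\rho<1$. For every fixed $\lm<1$ sufficiently close to $1$, the process recovers the support from a uniformly random start.
\end{itemize}
\end{thm}

\begin{cor}[\textbf{Noiseless case}]\label{exact}
If $e=0$ in either part of Theorem~\ref{MPpos}, then w.h.p.\ Algorithm~\ref{LS} reaches $\Lm$ from $\Gm^m$ in $O(k\ln k)$ steps.
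\end{cor}

\begin{thm}[\textbf{Failure at every temperature}]\label{MPneg}
Suppose Assumptions~\ref{gauss}--\ref{flat} hold and $\rho>\rh_{MP}$. There is $\e>0$ such that w.h.p., for every $\lm>0$, there is a start from which
$$\PP\big(|\Gm^m\sm\Lm|\le\e k\mbox{ for some }m\le e^{\e n}\,\big|\,A\big)\le e^{-\e n}.$$
\end{thm}

\pf{s} See Appendix~\ref{thermal} for Theorem~\ref{MPpos} and Corollary~\ref{exact}, and Appendix~\ref{traps} for Theorem~\ref{MPneg}.\eop

\section{Discussion of the results}\label{discussion}

\textbf{The thresholds.} Table~\ref{tab} converts the results into numbers of measurements.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Property&$\rh$&$n/(kL)$&Status\\
\hline
No OGP, real coefficients&$1$&$2$&sharp\\
Metropolis recovery, random start&$1$&$2$&sufficient\\
No OGP, binary coefficients&$0.892$&$2.242$&sharp\\
Metropolis recovery, every start&$0.826$&$2.422$&sharp\\
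No spurious local minima&$0.443$&$4.513$&sharp\\
\hline
\end{tabular}
\caption{Thresholds for flat signals. Each property holds for $\rho<\rh$. The Metropolis rows allow the temperature to be tuned.}\label{tab}
\end{table}

\textbf{Comparison with prior work.} The connection with the $l_1$ threshold in~\cite{GZ1} comes from a first moment curve. At high signal-to-noise ratio it is proportional to $\zeta e^{-\rho\zeta}$, where $\zeta=s/k$ and $\ln N$ takes the place of $L$. That curve is compared with the binary objective only up to constant factors. Theorems~\ref{real} and~\ref{binary} show that it is exact for real coefficients, while the binary curve has a different turning point.

For $\rh_{BIN}<\rho<1$, the binary objective has the OGP although the signal can be recovered efficiently. Easy problems with an overlap gap of a related kind were found by Li and Schramm~\cite{LiS}. Conversely, for $\rh_{MP}<\rho<1$ the real objective has no OGP, yet the Metropolis process has a bad start at every temperature. The overlap alone therefore does not detect all barriers to local methods.

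Our Metropolis results concern recovery. They neither require nor imply rapid mixing or posterior sampling, which are studied under different hypotheses in~\cite{YWJ,KSTZ}.

\textbf{Extension to noise.} Theorem~\ref{LSpos} allows arbitrary coefficients and arbitrary noise, both chosen after seeing $A$. The other theorems assume that the signal-to-noise ratio tends to infinity, at any rate. We do not claim the same constants at a fixed signal-to-noise ratio.

\section{Concluding remarks and future directions}

A union bound over least squares solutions determines these thresholds exactly, once its terms share one cost and it is paired with an existence result. Two questions remain beyond our arguments. Our lower bounds use specially chosen starts, so we have not proved that the Metropolis process fails from a random start when $\rho>1$. Also, when $k$ is proportional to $N$, nets over the coefficients are no longer negligible and a finer cost will be needed.

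\appendix

\section{Proofs for the overlap gap property}\label{appA}

In Appendices~\ref{appA} and~\ref{appB} we work on the event of Lemma~\ref{count}. All $o(1)$ terms are uniform over supports. We first relate a least squares solution to the cost of its support.

Let $\Gm\ne\Lm$, and put $F:=\Gm\sm\Lm$ and $r:=b-Ax^\Gm$. Write the part of $x^\Gm$ on $F$ as $tz$, where $t\ge0$ and $z$ is a unit vector supported on $F$. Let $\Pi$ be the projection onto $\operatorname{range}(A_{\Gm\cap\Lm})^\perp$ and put $w:=\Pi b$. When $w\ne0$, define
\begin{equation}\label{params}
\nu:=\|\Pi Az\|^2,\qquad q:=\|r\|^2/\|w\|^2,\qquad \sigma:=\|e\|/\|w\| .
\end{equation}

\begin{lem}[\textbf{Cost of a least squares solution}]\label{ls}
We have $q\le1$ and
$$t^2=\frac{1-q}{\nu}\|w\|^2,\qquad \|Pr\|\ge(q-\sigma)\|w\|,\qquad \cC(Az|V)\ge g(\nu)-2\ln(\sqrt q+\sigma).$$
\end{lem}

\pf{} Put $v:=\Pi Az$. The normal equations give $r=w-tv$ and $r\perp v$. Hence $\|w\|^2=\|r\|^2+t^2\nu$, which proves $q\le1$ and the identity. Since $w-e\in V$, we have $\dist(w,V)\le\|e\|$, and therefore
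$$q\|w\|^2=r^Tw\le\|Pr\|\,\|w\|+\|w\|\,\|e\| .$$
This is the second claim. The component of $v$ orthogonal to $w$ has squared norm $\nu-t^2\nu^2/\|w\|^2=\nu q$. Its component along $w$ lies within $\sqrt\nu\,\sigma$ of $V$. Thus
$$\dist(Az,V)=\dist(v,V)\le\sqrt\nu(\sqrt q+\sigma).$$
Together with $\|Az\|^2\ge\nu$, this gives the last claim.\eop

If $e=0$, then $q\ge e^{-\cC(F)}$ and $\|w\|^2\ge(1-\e_n)\|\xs_{\Lm\sm\Gm}\|^2$. Noise changes $\sqrt R$ and $\sqrt B$ by at most $\|e\|$. Under Assumption~\ref{indep} we conclude that
\begin{equation}\label{Rlower}
R(\Gm)\ge\|\xs_{\Lm\sm\Gm}\|^2e^{-\cC(\Gm\sm\Lm)}-o(1),
\end{equation}
and we may take $e=0$ in the next two proofs.

\pf{ of Theorem~\ref{real}} The lower bound on $R_s$ follows from (\ref{Rlower}) and (\ref{budget}).

For the upper bound, let $y$ be the restriction of $\xs$ to its $s$ entries of smallest modulus on $\Lm$. We may assume $y\neq0$. Apply Lemma~\ref{exist} with $u=Ay/\|Ay\|$, $\om=e^{-\rho s/k}$ and $a^2=1-\om$, for which $a^2+g(\om)=\rho s/k$. The failure probability permits a union bound over $s$, and we let $\e\to0$ slowly. The resulting vector satisfies $\dist(u,\RR v)^2=\om+o(1)$. Replacing those $s$ indices of $\Lm$ by $F$ gives
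$$R_s\le\|Ay\|^2\om+o(1)=E_se^{-\rho s/k}+o(1).$$

For every signal, $E_s\le s/k$ and $E_k=1$. If $\rho\le1$, then $\zeta e^{-\rho\zeta}<e^{-\rho}$ for each $\zeta<1$. Hence $R_{\lfloor\zeta k\rfloor}<R_k$ w.h.p., which excludes every fixed gap. If $\rho>1$ and the signal is flat, the limiting profile $\zeta e^{-\rho\zeta}$ exceeds both its endpoint values on a closed interval around $1/\rho$. That interval is a gap.\eop

\pf{ of Theorem~\ref{binary}} The problem defining $D$ is convex. Its Lagrange conditions give $a=1-\om$, so $D$ has the parametrization
$$c=\om^2-\om-\ln\om,\qquad D=\om^2+\om,\qquad \om\in(0,1].$$
Here $c$ is strictly decreasing in $\om$, and $D$ is continuous in $c$.

If $|\Gm\sm\Lm|=s\ge1$, then $B(\Gm)=(s/k)\|u-v\|^2$, where $u=s^{-1/2}A\mathbf 1_{\Lm\sm\Gm}$ and $v=s^{-1/2}A\mathbf 1_{\Gm\sm\Lm}$. We have $u\in V$ and $\|u\|=1+o(1)$. By (\ref{budget}),
$$\|u-v\|^2\ge(\|u\|-\|Pv\|)^2+\dist(v,V)^2\ge D(\rho s/k)-o(1).$$
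For the reverse bound, fix any $s$ indices of $\Lm$ to remove and apply Lemma~\ref{exist} to $u/\|u\|$ with the minimizing pair $(a,\om)$.

Finally,
$$\frac{d}{d\om}(cD)=(2\om+1)(2\om^2-\om-1-\ln\om),$$
and $c=1-\om_0^2$ at $\om=\om_0$. So $cD(c)$ strictly increases for $c<\rh_{BIN}$ and strictly decreases afterwards. The statements about the OGP follow as in the previous proof.\eop

\section{Proofs for the stable point analysis}\label{appB}

\subsection{A necessary condition for a local minimum}\label{descent}

Let $i\in\Gm$ and $j\notin\Gm$. Since $r\perp A_i$, Lemma~\ref{count}(a) gives, for every real $\alpha$,
$$\|r+x^\Gm_iA_i-\alpha A_j\|^2\le R(\Gm)-2\alpha A_j^Tr+(1+2\e_n)\big((x_i^\Gm)^2+\alpha^2\big).$$
Minimizing over $\alpha$ yields
\begin{equation}\label{swap}
R(\Gm)-R(\Gm-i+j)\ge\frac{(A_j^Tr)^2}{1+2\e_n}-(1+2\e_n)(x^\Gm_i)^2 .
\end{equation}

\begin{lem}[\textbf{Descent from supports of low cost}]\label{desc}
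Let $0<\rho'<\rh_{LS}$. There are $c>0$ and $\xi>1$ such that, for large $n$, every support with $\cC(\Gm\sm\Lm)\le\rho'$ and $R(\Gm)>\xi^2\|e\|^2$ has a neighbour $\Gm'$ with $R(\Gm')\le(1-c/k)R(\Gm)$.
\end{lem}

\pf{} Fix $\rho''\in(\rho',\rh_{LS})$. The set
$$\mathcal K:=\{(q,\nu)\in(0,1]\times(0,\infty):\ g(\nu)-\ln q\le\rho''\}$$
is compact. On it we have $q^2>(1-q)/\nu$. Indeed, otherwise $\om:=\nu q$ would satisfy $\nu-\om\ge\om^2$, giving
$$g(\nu)-\ln q=(\nu-\om)+g(\om)\ge\om^2+g(\om)\ge\rh_{LS}.$$
Hence $q^2-(1-q)/\nu\ge2c$ on $\mathcal K$, for some $c>0$.

Now take $\Gm$ as in the statement. Since $R(\Lm)\le\|e\|^2$, we have $\Gm\ne\Lm$. In the notation (\ref{params}), $\sigma<1/\xi$. Lemma~\ref{ls} gives $g(\nu)-2\ln(\sqrt q+\sigma)\le\rho'$, and in particular $\sqrt q+\sigma\ge e^{-\rho'/2}$. So $(q,\nu)\in\mathcal K$ if $\xi$ is large enough.

Average (\ref{swap}) over $i\in\Gm\sm\Lm$ and $j\in\Lm\sm\Gm$. Both sets have the same size $s\le k$, and
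$$\|A_{\Lm\sm\Gm}^Tr\|^2=\|A_\Lm^Tr\|^2\ge(1-\e_n)\|Pr\|^2 .$$
By Lemma~\ref{ls}, some exchange therefore decreases $R$ by at least
$$\frac{\|w\|^2}{s}\left[(1-3\e_n)(q-\sigma)^2-(1+2\e_n)\frac{1-q}\nu\right].$$
For large $\xi$ and $n$ the bracket is at least $c$, and $\|w\|^2\ge R(\Gm)$.\eop

\pf{ of Theorem~\ref{LSpos}} By (\ref{budget}), the cost hypothesis of Lemma~\ref{desc} holds for all supports, with any fixed $\rho'\in(\rho,\rh_{LS})$. Local minima thus have $R\le\xi^2\|e\|^2$, and
$$R(\Gm^m)\le\max\{(1-c/k)^m\|b\|^2,\ \xi^2\|e\|^2\}.$$
Lemma~\ref{count}(b) gives $\|x^\Gm-\xs\|\le K(\sqrt{R(\Gm)}+\|e\|)$, which completes the proof.\eop

\subsection{Construction of traps}\label{traps}

We choose a support on which one direction uses all the cost allowed by (\ref{budget}). Every other direction on that support must then be typical. This controls the objective on all nearby supports.

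Suppose Assumptions~\ref{gauss}--\ref{flat} hold. In this subsection, fix constants $q,\nu\in(0,1)$ with $g(\nu)-\ln q=\rho$, and put
$$a:=\sqrt{\nu(1-q)},\qquad t:=a/\nu=\sqrt{(1-q)/\nu}.$$
Apply Lemma~\ref{exist} with $s=k$, $\om=\nu q$ and $u=A\xs/\|A\xs\|=b+o(1)$. W.h.p.\ it gives a support $\Gm_0\subseteq\Lm^C$ such that $z:=k^{-1/2}\mathbf 1_{\Gm_0}$ and $v:=Az$ satisfy $v^Tu=a+o(1)$ and $\|v\|^2=\nu+o(1)$.

Since $\|Pv\|\ge v^Tu$, we have $\cC(v|V)\ge\rho-o(1)$. Comparing with (\ref{budget}) shows that $\cC(v|V)=\rho+o(1)$ and $Pv=au+o(1)$. With $r_0:=b-tv$, it follows that
\begin{equation}\label{centre}
\|r_0\|^2=q+o(1),\quad r_0^Tv=o(1),\quad A_\Lm^Tv=a\xs+o(1),\quad A_\Lm^Tr_0=q\xs+o(1).
\end{equation}
In particular $R(\Gm_0)\le q+o(1)$.

For any support $\Gm$, put $F':=\Gm\sm(\Gm_0\cup\Lm)$ and define
$$\delta_1:=|\Gm\cap\Lm|/k,\qquad\delta_2:=|F'|/k,\qquad\delta:=\delta_1+\delta_2,\qquad c_\Gm:=\cC(\Gm_0\cup F')-\cC(v|V).$$
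By (\ref{budget}), $0\le c_\Gm\le\rho\delta_2+o(1)$.

\begin{lem}[\textbf{The objective near $\Gm_0$}]\label{near}
There are $\delta_0,K_1>0$, depending only on $q$ and $\nu$, such that every $\Gm$ with $\delta\le\delta_0$ satisfies
$$R(\Gm)\ge R(\Gm_0)+t^2\delta-q^2\delta_1-qc_\Gm-K_1\delta^{3/2}-o(1).$$
\end{lem}

\pf{} Let $W:=V+\RR v$. If $z'\perp z$ is a unit vector supported on $\Gm_0\cup F'$, then $\cC(Az'|W)\le c_\Gm$. Since $g(\om)\ge(1-\om)^2/2$ for $\om\le1$,
\begin{equation}\label{typical}
\|P_WAz'\|^2\le c_\Gm,\qquad \|Az'\|^2\ge1-\sqrt{2c_\Gm}.
\end{equation}
If $z'$ is supported on $\Gm_0$, the same bounds hold with $o(1)$ in place of $c_\Gm$.

Write $x^\Gm=tz+h$ and $h=\beta z+h_1+h_2+h_3$. Here $h_1$, $h_2$ and $h_3$ are supported on $\Gm\cap\Lm$, $F'$ and $\Gm_0$ respectively, and $h_3\perp z$. All these vectors are bounded, by Lemma~\ref{count}(b). Since $x^\Gm$ vanishes on $\delta k$ indices of $\Gm_0$, we have $\|h_3\|^2\ge\delta(t+\beta)^2$. Therefore
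\begin{equation}\label{removal}
\nu\beta^2+\|h_3\|^2\ge\frac{\nu\delta t^2}{\nu+\delta}.
\end{equation}

Flatness gives $|h_1^T\xs|\le\sqrt{\delta_1}\|h_1\|$. By (\ref{centre}), $|v^TAh_1|\le(\sqrt\delta+o(1))\|h_1\|$. The vector $\beta v+Ah_1$ lies in $W$, so (\ref{typical}) bounds its inner product with $A(h_2+h_3)$. Hence, for some $\kappa=O(\sqrt\delta)+o(1)$,
$$\|Ah\|^2\ge(1-\kappa)\big(\nu\beta^2+\|h_1\|^2+\|h_2\|^2+\|h_3\|^2\big).$$
Also $r_0-e\in W$. Applying (\ref{centre}) to $\beta z+h_1$, and (\ref{typical}) to $h_2$ and $h_3$ separately, gives
$$r_0^TAh\le q\sqrt{\delta_1}\,\|h_1\|+\sqrt{qc_\Gm}\,\|h_2\|+o(1).$$
Now expand $R(\Gm)=\|r_0-Ah\|^2$, use (\ref{removal}), and minimize over $\|h_1\|$ and $\|h_2\|$. We obtain
$$R(\Gm)\ge q+(1-\kappa)\frac{\nu\delta t^2}{\nu+\delta}-\frac{q^2\delta_1+qc_\Gm}{1-\kappa}-o(1),$$
which implies the claim.\eop

We will need $t^2>q\rho$. This is equivalent to positivity of
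$$\psi_\nu(q):=\frac{1-q}{\nu q}-g(\nu)+\ln q,$$
which is a decreasing function of $q\in(0,1)$.

\pf{ of Theorem~\ref{LSneg}} Take $\nu=3/4$ and $q=e^{g(\nu)-\rho}$. Since $g(3/4)-\ln(2/3)=\rh_{LS}<\rho$, we have $q<2/3$. Thus $t^2>4/9>q^2$, and $\psi_\nu(q)>\psi_\nu(2/3)=2/3-\rh_{LS}>0$. So $\Delta:=t^2-\max\{q^2,q\rho\}>0$.

After decreasing $\delta_0$, Lemma~\ref{near} gives $R(\Gm)\ge R(\Gm_0)+\Delta\delta/2-o(1)$ whenever $\delta\le\delta_0$. A minimizer of $R$ over this ball therefore has $\delta=o(1)$. It meets $\Lm$ in $o(k)$ indices, and every support within $\delta_0k/2$ exchanges of it belongs to the ball.\eop

\pf{ of Theorem~\ref{MPneg}} Take $\nu=\varphi^{-2}$ and $q=e^{g(\nu)-\rho}$. Since $\rho>J(1)$, we have $q<1-\nu$. Thus $t^2>1$, and $\psi_\nu(q)>\psi_\nu(1-\nu)=\varphi-J(1)>0$. Fix $\lm_0\in(1,t^2)$. Then $\Delta:=t^2-\max\{\lm_0,q\rho\}>0$.

Suppose first that $\lm\le\lm_0$. Consider the shell of supports at distance $\lfloor\delta k\rfloor$ from $\Gm_0$, for a small fixed $\delta$. Divide it into $O(k^2)$ classes according to $\delta_2$ and an interval $[c,c+1/k)$ containing $c_\Gm$. Apply Lemma~\ref{count}(c) to the sets $\Gm_0\cup F'$. It shows that a class has at most
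$$4^k\exp\{kL(\delta_2-c/\rho+o(1))\}$$
members. By Lemma~\ref{near}, the sum of $\pi(\Gm)/\pi(\Gm_0)$ over a class is at most
$$\exp\Big\{\frac{kL}{\lm}\big[\lm(\delta_2-c/\rho)+qc+q^2\delta_1-t^2\delta+K_1\delta^{3/2}+o(1)\big]\Big\}.$$
Since $0\le c\le\rho\delta_2+o(1)$ and $q^2<\lm_0$, the bracket is at most $-\Delta\delta/2$ for small $\delta$ and large $n$. The sum over the shell is therefore exponentially small in $n$, uniformly in $\lm\le\lm_0$. Started at $\Gm_0$, the process satisfies $\PP(\Gm^m=\Gm\,|\,A)\le\pi(\Gm)/\pi(\Gm_0)$, because $\pi$ is stationary. It must visit the shell before acquiring more than $\delta k$ indices of $\Lm$. A union bound over $m$ proves the claim in this case.

Suppose now that $\lm>\lm_0$. Since $0\le R\le\|b\|^2=1+o(1)$, (\ref{sizes}) gives
$$\pi(|\Gm\sm\Lm|\le\e k)\le\exp\{-kL(1-1/\lm_0-\e-o(1))\}.$$
For small $\e$, a union bound over $m$ proves the required inequality when the start is drawn from $\pi$. It therefore holds for some start.\eop

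\subsection{Stable points at positive temperature}\label{thermal}

Suppose Assumptions~\ref{gauss}--\ref{flat} hold and $\rho<\lm<1$. The inequality $\rho<\lm$ is available in both parts of Theorem~\ref{MPpos}, since $J(\lm)\le\lm$. For an index set $U$ of size $k-1$ and $j\notin U$, define the \emph{gain} and the conditional law
$$\gamma_j(U):=k\big(R(U)-R(U+j)\big)\ge0,\qquad \pi_U(j):=\frac{e^{L\gamma_j(U)/\lm}}{\sum_{l\notin U}e^{L\gamma_l(U)/\lm}}.$$

\begin{defn}[\textbf{Thermally stable supports}]
Put $\eta:=L^{-1/2}$. An index $i\notin U$ is \emph{anomalous} for $U$ if either
\begin{itemize}
\item $\eta\le\gamma_i(U)\le\lm-\eta$, or
\item $\gamma_i(U)<\eta$ and at least $\eta k$ indices $j$ have $\gamma_j(U)\ge\lm+2\eta$.
\end{itemize}
A support $\Gm$ is \emph{thermally stable} if at most $\eta k$ indices $i\in\Gm$ are anomalous for $\Gm-i$.
\end{defn}

The following estimate is proved in Appendix~\ref{appC}. We work on its event from now on.

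\begin{lem}\label{anom}
W.h.p., for every $U$, the anomalous indices have $\pi_U$-probability at most $\eta^2$.
\end{lem}

As in~\cite{CT1,CT2}, we show that the algorithm reaches stable points, and then that they are close to the signal. The first step uses the locally stationary distributions of Liu, Mohanty, Raghavendra, Rajaraman and Wu~\cite{LSD}; we include the argument. Let $\mu_m$ be the law of $\Gm^m$ given $A$, and put $\mu:=M^{-1}\sum_{m<M}\mu_m$ with $M:=N^3$.

\begin{lem}[\textbf{Convergence to thermally stable supports}]\label{conv}
For large $n$ and every initial law, the thermally stable supports have $\mu$-probability at least $1-2\eta$.
\end{lem}

\pf{} Let $p$ be the transition kernel, and let $d_m$ be the relative entropy of $\mu_m$ with respect to $\pi$. Then $d_0\le\ln(1/\min\pi)=O(n)$. By reversibility, $d_m-d_{m+1}$ is the relative entropy of the law $\mu_m(\Gm)p(\Gm,\Gm')$ with respect to $\mu_{m+1}(\Gm')p(\Gm',\Gm)$. Pinsker's inequality and averaging over $m$ give
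\begin{equation}\label{balance}
\sum_{\Gm,\Gm'}|\mu(\Gm)p(\Gm,\Gm')-\mu(\Gm')p(\Gm',\Gm)|\le\sqrt{2d_0/M}+2/M .
\end{equation}
The right-hand side is $O(\sqrt{Le^{-L}}/N)$, so it is at most $\eta^2/N$ for large $n$.

For distinct $i,j\notin U$,
$$p(U+i,U+j)=\frac{1}{k(N-k)}\cdot\frac{\pi_U(j)}{\max\{\pi_U(i),\pi_U(j)\}}.$$
The maximum is at most $1$. Writing $\mu_U:=\sum_{j\notin U}\mu(U+j)$, we deduce from (\ref{balance}) that
$$\sum_{U,i}|\mu(U+i)-\pi_U(i)\mu_U|\le\sum_{U,i,j}|\mu(U+i)\pi_U(j)-\mu(U+j)\pi_U(i)|\le\eta^2k .$$
Also $\sum_U\mu_U=k$. By Lemma~\ref{anom}, a support drawn from $\mu$ has on average at most $2\eta^2k$ anomalous indices. Markov's inequality completes the proof.\eop

By (\ref{Jprime}), we can fix $T_0>0$, depending only on $\rho<1$, such that $J(T_0)/T_0>2\rho/(1+\rho)$.

\begin{lem}[\textbf{Thermally stable supports are close to $\Lm$}]\label{close}
A thermally stable support satisfies $|\Gm\sm\Lm|=o(k)$ under either of the conditions
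$$\mbox{(i) }\ \rho<J(\lm);\qquad\mbox{(ii) }\ \lm\ge(1+\rho)/2\ \mbox{ and }\ \cC(\Gm\sm\Lm)\le J(T_0).$$
\end{lem}

\pf{} We use the notation of Lemma~\ref{ls}. If the claim is false, there is a sequence of such supports along which $|F|/k\to\zeta>0$ and $t^2\to T$. By Lemma~\ref{count}(a),
$$w=A_{\Lm\sm\Gm}\xs_{\Lm\sm\Gm}+o(1).$$
Thus $\|w\|^2\to\zeta\le1$ and $\sigma\to0$. For $i\in F$, the gain $\gamma_i:=\gamma_i(\Gm-i)$ equals $k(x_i^\Gm)^2\dist(A_i,\operatorname{range}A_{\Gm-i})^2$. Hence
\begin{equation}\label{gaincoef}
K^{-2}k(x_i^\Gm)^2\le\gamma_i\le(1+\e_n)k(x_i^\Gm)^2 .
\end{equation}

Suppose that $T>0$. Let $F_1:=\{i\in F:\gamma_i>\lm-\eta\}$. By (\ref{gaincoef}), $|F_1|/k\le\min\{1,T/\lm\}+o(1)$. By thermal stability, all but $\eta k$ indices of $F\sm F_1$ have gain below $\eta$, so $\|x^\Gm_{F\sm F_1}\|^2\le2K^2\eta$. Therefore $z$ is within $o(1)$ of a unit vector supported on $F_1$. Lemma~\ref{count}(b) and (\ref{budget}) now give
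$$\cC(Az|V)\le\rho\min\{1,T/\lm\}+o(1).$$
In the other direction, Lemma~\ref{ls} shows that $q=1-\nu t^2/\|w\|^2$ is bounded away from zero, and that
$$\cC(Az|V)\ge g(\nu)-\ln q-o(1)\ge J(T/\zeta)-o(1)\ge J(T)-o(1).$$
We conclude that
\begin{equation}\label{contra}
J(T)\le\rho\min\{1,T/\lm\}.
\end{equation}
In case (i), concavity and monotonicity give $J(T)\ge J(\lm)\min\{1,T/\lm\}$, contradicting (\ref{contra}). In case (ii), the cost bound gives $T\le T_0$. Concavity then gives $J(T)/T>2\rho/(1+\rho)\ge\rho/\lm$, again contradicting (\ref{contra}).

So $T=0$. Then $r=w+o(1)$ and $A_{\Lm\sm\Gm}^Tr=\xs_{\Lm\sm\Gm}+o(1)$. At least half of the indices $j\in\Lm\sm\Gm$ therefore have $k(A_j^Tr)^2\ge1-o(1)$. At least half of the indices $i\in F$ have $k(x_i^\Gm)^2=o(1)$, and hence $\gamma_i=o(1)$. For each such pair, (\ref{swap}) gives
$$\gamma_j(\Gm-i)\ge k\big(R(\Gm)-R(\Gm-i+j)\big)\ge1-o(1)>\lm+2\eta .$$
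Every such $i$ is thus anomalous. There are at least $|F|/2>\eta k$ of them, contradicting thermal stability.\eop

\pf{ of Theorem~\ref{MPpos}} Part (i) follows from Lemmas~\ref{conv} and~\ref{close}. For part (ii), it remains to show that $\mu(\cC(\Gm\sm\Lm)>J(T_0))\to0$.

The maximum of $\mu_m/\pi$ does not increase with $m$. For the uniform start this gives
$$\mu(\Gm)\le\binom Nk^{-1}\exp\{kL(\|b\|^2-R(\Gm))/\lm\}.$$
Consider the supports with $|\Gm\sm\Lm|=\zeta k$ and $\cC(\Gm\sm\Lm)\in[c,c+1/k)$. By (\ref{Rlower}) they satisfy $R(\Gm)\ge\zeta-c-o(1)$. By Lemma~\ref{count}(c), there are at most $2^k\exp\{kL(\zeta-c/\rho+o(1))\}$ of them. Their total probability is at most
$$\exp\Big\{kL\Big[(1-\zeta)\Big(\frac1\lm-1\Big)-c\Big(\frac1\rho-\frac1\lm\Big)+o(1)\Big]\Big\}.$$
If $\lm$ is close enough to $1$, this is exponentially small, uniformly in $\zeta$ and in $c\ge J(T_0)$. There are only $O(k^2)$ such classes.\eop

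\pf{ of Corollary~\ref{exact}} W.h.p.\ $R(\Gm^m)\le\|A_{\Lm\sm\Gm^m}\xs_{\Lm\sm\Gm^m}\|^2=o(1)$, and local search does not increase $R$. By (\ref{Rlower}) and (\ref{budget}), all its iterates have $|\Gm\sm\Lm|=o(k)$, and hence cost $o(1)$. By Lemma~\ref{desc}, each step multiplies $R$ by at most $1-c/k$. On the other hand, Lemma~\ref{count}(b) gives $R(\Gm)\ge1/(K^2k)$ for every $\Gm\ne\Lm$.\eop

\section{Large deviations results over all supports}\label{appC}

\pf{ of Lemma~\ref{count}} Part (a) follows from the standard bounds on Gaussian singular values and inner products~\cite{Ver}, since $k=o(n)$ and $\ln N=o(n)$.

Let $W$ be a fixed subspace of dimension $d\le k+1$, and let $v\sim\mathcal N(0,I/n)$. Then $n\|P_Wv\|^2$ and $n\dist(v,W)^2$ are independent $\chi^2_d$ and $\chi^2_{n-d}$ variables. Fix $\theta\in(0,1)$ and put $y:=\theta n/2$. Integrating against their densities gives
\begin{equation}\label{mgf}
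\EE\,e^{y\,\cC(v|W)}=\Big(\frac n{2e}\Big)^{y}(1-\theta)^{y-n/2}\,\frac{\mathsf G((n-d)/2-y)}{\mathsf G((n-d)/2)}=e^{o(n)},
\end{equation}
where $\mathsf G$ is the gamma function and the last step is Stirling's formula. For fixed orthonormal $z,z'$ supported on $\Lm^C$, the vectors $Az$ and $Az'$ are independent copies of $v$, independent of $A_\Lm$. By conditioning, both $\cC(Az|V)$ and the sum (\ref{paircost}) are at least $c$ with probability at most
\begin{equation}\label{tail}
\exp\{-\theta nc/2+o(n)\}.
\end{equation}
For fixed $\delta>0$, the unit vectors on a set of at most $2k$ indices have a $\delta$-net of size $e^{O(k)}=e^{o(n)}$. So do the orthonormal pairs on that set.

For (b), take $\theta=1/2$ and $c=5\rho$. There are at most $e^{\rho n+o(n)}$ sets $F\subseteq\Lm^C$ of size $2k$. Thus w.h.p.\ $\cC(Az|V)\le5\rho$ at every point of every net. At those points $K_0^{-1}\le\dist(Az,V)\le\|Az\|\le K_0$, where $K_0\ge1$ depends only on $\rho$. Taking $\delta=1/(4K_0^2)$ extends these bounds to all unit vectors on $F$, with $2K_0$ in place of $K_0$. For $x$ supported on $\Lm\cup F$, it follows that
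$$\|Ax\|\ge\frac{\|x_F\|}{2K_0},\qquad \|Ax\|\ge\tfrac12\|x_\Lm\|-2K_0\|x_F\|,\qquad \|Ax\|\le2\|x_\Lm\|+2K_0\|x_F\| .$$
These inequalities give (b).

For (c), note that (\ref{paircost}) equals $\|Az\|^2+\|Az'\|^2-2-\ln\det G$, where $G$ is the Gram matrix of $(I-P)Az$ and $(I-P)Az'$. On the event (b), $\det G\ge K^{-4}$. The expression is then bounded and Lipschitz on orthonormal pairs, with constants depending only on $K$.

Fix $\e>0$, and choose $\delta$ small and $\theta$ close to $1$. By (\ref{tail}) and (\ref{sizes}), the expected number of sets counted in (c), on the event (b), is at most $\exp\{sL-nc/2+\e n\}$ for large $n$. Apply Markov's inequality with a factor $e^{\e n}$. Then take a union bound over $s$ and the boundedly many relevant $c\in\e\mathbb Z$. Rounding $c$ down, we find that w.h.p.\ all the counts are at most $\exp\{sL-nc/2+3\e n\}$. Letting $\e\to0$ slowly proves (c).\eop

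The next proof truncates a second moment under a planted law, in the manner of~\cite{MNSZ}. It then raises the probability by concentration, a device due to Frieze~\cite{Frieze}. Related existence results underlie the rate-distortion theory of sparse regression codes~\cite{VT}.

\pf{ of Lemma~\ref{exist}} Condition on $u$. Choose $s$ disjoint blocks in $\Lm^C$, each of size $H:=\lfloor(N-k)/k\rfloor$. We consider only sets $F$ with one index in each block.

Let $Q_0$ be the law of $X:=A_F$. Define $Q$ by changing the law of $s^{-1/2}X\mathbf 1$ to $\mathcal N(au,\om I/n)$, while keeping the restriction of $X$ to $\mathbf 1^\perp$ independent of it and unchanged in law. For nonempty $S\subseteq\{1,\dots,s\}$, put
$$f:=|S|/s,\qquad v_S:=|S|^{-1/2}X\mathbf 1_S,\qquad \om_f:=1-f+f\om .$$
Under $Q$ we have $v_S\sim\mathcal N(\sqrt f\,au,\om_fI/n)$. The marginals of $Q$ and $Q_0$ on the columns in $S$ differ only in the law of $v_S$. Their log likelihood ratio is therefore
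$$\ell_S=\frac n2\Big[\|v_S\|^2-\frac{\|v_S-\sqrt f\,au\|^2}{\om_f}-\ln\om_f\Big].$$
Put $\ell_\emptyset:=0$. By convexity of $g$,
$$\EE_Q\,\ell_S=\frac n2\big[fa^2+g(\om_f)\big]\le\frac{nf}2\big[a^2+g(\om)\big]\le\frac{n\rho|S|}{2k}=|S|\ln H+o(n).$$

Fix $\delta\in(0,1)$. Let $\mathcal G$ be the set of matrices $X$ such that $\ell_S\le|S|\ln H+\delta n$ for all $S$, and such that $s^{-1/2}X\mathbf 1$ satisfies the two bounds of the lemma with $\delta$ in place of $\e$. The parameters $a$ and $1/\om$ are bounded in terms of $\rho$. Gaussian and $\chi^2$ tail bounds, together with $2^s=e^{o(n)}$, therefore give $Q(\mathcal G)\to1$ uniformly.

Define
$$Z:=H^{-s}\sum_Fe^{\ell_{\{1,\dots,s\}}(A_F)}\mathbf 1\{A_F\in\mathcal G\},$$
so that $\EE Z=Q(\mathcal G)$. Consider a pair $F,F'$ agreeing exactly on the blocks in $S$. Drop the indicator for $F'$ and integrate over its remaining columns. This replaces its likelihood ratio by $e^{\ell_S(A_F)}$. Such pairs form a fraction at most $H^{-|S|}$ of all pairs, so
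$$\EE Z^2\le\sum_SH^{-|S|}\,\EE_Q\big[e^{\ell_S}\mathbf 1_{\mathcal G}\big]\le2^se^{\delta n}.$$
By the Cauchy--Schwarz inequality, $\PP(Z>0)\ge e^{-2\delta n}$ for large $n$.

Let $\Phi$ be the minimum over $F$ of the larger of the two errors in the lemma. It is $1$-Lipschitz in $A$ for the Frobenius norm. Gaussian concentration gives $\PP(|\Phi-\EE\Phi|\ge y)\le2e^{-ny^2/2}$. Since $Z>0$ implies $\Phi\le\delta$, we must have $\EE\Phi\le\delta+3\sqrt\delta$. Choose $\delta$ so that this is at most $\e/2$, and apply concentration once more.\eop

\pf{ of Lemma~\ref{anom}} Fix $\rho'\in(\rho,\lm)$. Condition on an $A_\Lm$ with $\|b\|^2=1+o(1)$. Fix $U$, and condition also on $A_U$. For $j\notin U\cup\Lm$, the gains $\gamma_j(U)$ are then independent. Each is distributed as $kR(U)\,Y^2$, where $Y$ is one coordinate of a uniform unit vector in dimension $n-k+1$. The spherical cap bound $\PP(Y^2\ge y)\le2e^{-(n-k)y/2}$ and $R(U)\le\|b\|^2$ give
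$$\PP(\gamma_j(U)\ge\gamma)\le2e^{-\gamma L/\rho'}\qquad\mbox{for all $\gamma\ge0$ and large }n .$$
A binomial variable exceeds twice its mean by $y$ with probability at most $e^{-y}$. Take $y=2kL$, and apply a union bound over $U$ and over $\gamma\in[0,1]\cap L^{-1}\mathbb Z$. Allowing for the $k$ indices of $\Lm$, we find that w.h.p., for all these $U$ and $\gamma$,
$$\#\{j\notin U:\gamma_j(U)\ge\gamma\}\le4Ne^{-\gamma L/\rho'}+3kL .$$

Round each gain down to this grid and use $ke^L=N$. The weights $e^{L\gamma_j/\lm}$ of the indices with gain in $[\eta,\lm-\eta]$ then sum to at most
$$(L+1)e^{1/\lm}N\Big[4e^{-(\eta L-1)(1/\rho'-1/\lm)}+3Le^{-\eta L/\lm}\Big]=o(\eta^2N),$$
since $\eta L=\sqrt L$. The sum of all the weights is at least $N-k$. This deals with the first kind of anomalous index.

Indices of the second kind have total weight at most $Ne^{\eta L/\lm}$. If any exist, the sum of all the weights is at least $\eta ke^{L(\lm+2\eta)/\lm}=\eta Ne^{2\eta L/\lm}$. Their probability is thus at most $\eta^{-1}e^{-\eta L/\lm}=o(\eta^2)$.\eop

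\end{document}
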